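# Exact worst-case time for a two-level quantum system with a single bounded control

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit with level splitting $\omega_0$ is driven by one transverse field of amplitude at most $\gamma$. For all $\gamma$ and $\omega_0$, we determine the shortest time within which every operator of $SU(2)$ can be generated. This time was known for two or three controls, where a rotational symmetry reduces the problem to a disk. With one control that symmetry is lost. We represent extremals by spherical polygons, and order the competing extremals for a given target by an area formula. With $\Omega=\sqrt{\omega_0^2+\gamma^2}$, the worst-case time is $\pi/|\omega_0|+2\pi/\Omega$ for $\gamma\ge\sqrt3|\omega_0|$ and $4\pi/\Omega$ for $|\omega_0|\le\gamma\le\sqrt3|\omega_0|$. For weaker fields it is the largest of at most three explicitly defined numbers.

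## I. Introduction

The *diameter* $t_{max}$ of a controlled quantum system is the supremum, over all target operators, of the minimum time needed to generate the target. Romano [1] computed it for a qubit with a drift and two or three bounded controls, extending the syntheses of [2,3]. Separate bounds on the controls were treated in [4]. These works rely on the invariance of the control set under rotations about the drift axis.

Here we remove that symmetry by keeping only one control, the smallest number that gives controllability:

$$
\dot X=-i(\omega_0S_z+u_xS_x)X,\qquad X(0)=I,\qquad |u_x|\le\gamma, \tag{1}
$$

with $S_k=\sigma_k/2$, $\omega_0\ne0$ and $\gamma>0$. This describes a linearly polarized drive without the rotating wave approximation. As in [1], targets are elements of $SU(2)$, so $X$ and $-X$ are distinguished.

The extremals of (1) are well understood. Their form, and bounds on their number of switchings, are given in [5–8]. Candidate lists for the related Dubins problem on the sphere appear in [9]. Optimal times are known for state transfer [10], and particular gates are studied in [11]. For unbounded controls, the gate time is given by [12] and estimated on general groups in [13]. General lower bounds that account for the field strength appear in [14]. To our knowledge, the diameter of (1) has not been determined for any finite $\gamma$.

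To state the result, let

$$
\Omega=\sqrt{\omega_0^2+\gamma^2},\qquad \alpha=\arctan\frac{\gamma}{|\omega_0|},\qquad s=\sin\alpha,\qquad c=\cos\alpha .
$$

We use the following functions of $\lambda\in[0,\pi/2)$, in which arguments larger than $1$ are replaced by $1$:

$$
\begin{aligned}
\beta&=\arcsin\frac{s}{\cos\lambda},& v&=\pi+2\arcsin(\tan\alpha\tan\lambda),\\
\delta&=\arccos\frac{\cos2\alpha}{\cos\lambda},& \eta&=\arccos(\cot2\alpha\tan\lambda).
\end{aligned}\tag{2}
$$

For $\alpha<\pi/4$, let $M$ be the largest integer with $2M\alpha<\pi$. For $1\le m\le M$ put

$$
F_m=m\alpha+(m+2)\beta-\delta,\qquad E_m=(m+2)v-2\eta. \tag{3}
$$

On $[0,\pi/2-\alpha]$, the function $F_m$ increases strictly from $2m\alpha$ to a value above $\pi$. Let $\lambda_m$ be the root of $F_m=\pi$, and set $T_m=E_m(\lambda_m)$.

**Theorem 1.** *The diameter of system (1) is given by*

$$
\Omega\,t_{max}=
\begin{cases}
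2\pi+\pi/c, & \gamma\ge\sqrt3\,|\omega_0|,\\[2pt]
4\pi, & |\omega_0|\le\gamma\le\sqrt3\,|\omega_0|,\\[2pt]
\max\left\{6\pi-8\arcsin\dfrac1{2c},\ T_{M-1},\ T_M\right\}, & \gamma<|\omega_0|,
\end{cases}
$$

*where $T_{M-1}$ is omitted if $M=2$.*

Section II recalls the maximum principle, and Section III reduces the extremals to two families. Section IV compares the bang-bang extremals that reach the same target. Theorem 1 is proved in Section V. Section VI gives examples, and Section VII compares the result with the cases of two and three controls.

## II. The Pontryagin maximum principle

Conjugation by $\sigma_x$ changes the sign of $\omega_0$, so we take $\omega_0>0$. We identify $-i\sigma_x,-i\sigma_y,-i\sigma_z$ with the quaternions $\mathbf i,\mathbf j,\mathbf k$, measure time in units of $1/\Omega$, and read each control backwards. The operator generated by (1) is then the endpoint of

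$$
\dot q=\tfrac12\,q\,(c\,\mathbf k+su\,\mathbf i),\qquad q(0)=1,\qquad |u|\le1, \tag{4}
$$

where $q=q_0+q_1\mathbf i+q_2\mathbf j+q_3\mathbf k$.

Let $T(q)$ be the minimum time to reach $q$, and set

$$
T^*(q)=\limsup_{q'\to q}T(q'),\qquad D=\sup T=\Omega\,t_{max}.
$$

The number $D$ is finite [15]. The reachable sets $\mathcal R_{\le t}=\{T\le t\}$ are compact by Filippov's theorem [16].

**Remark 1.** Reversing a control in time changes only the sign of $q_2$ in its endpoint, because the linear map $\mathbf j\mapsto-\mathbf j$ reverses products. Negating the control changes the signs of $q_1$ and $q_2$. Doing both changes only the sign of $q_1$.

We regard pure quaternions as vectors, and put $n_\pm=c\,\mathbf k\pm s\,\mathbf i$.

**Definition 1.** The *rod* of $q$ is the great-circle arc of length $2\alpha$ with ends $C_\pm=qn_\pm\bar q$. Its *chord* is the straight segment with the same ends.

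On a *bang arc*, $u=\pm1$, the rod turns counterclockwise at unit speed about $C_\pm$. We call this end the *pivot*, and the other end *free*. The pivots are the centres of the turning circles in Dubins' problem [17].

A control is *extremal*, with costate a constant unit vector $p$, if it maximizes $\langle p,q(c\mathbf k+su\mathbf i)\bar q\rangle$ at almost every time. The maximum

$$
H=\max_\pm\langle p,C_\pm\rangle
$$

is then constant. Extremals with $H=0$ are called *abnormal*.

**Proposition 1** (maximum principle [16, Ch. 12]). *A time-optimal control is extremal with $H\ge0$. A control of duration $\tau$ that ends on $\partial\mathcal R_{\le t}$, for some $t>\tau$, is an abnormal extremal.*

We recall the classification of extremals (see [6]). The vector $b=\bar qpq$ satisfies $\dot b=b\times(c\mathbf k+su\mathbf i)$ and $H=cb_3+s|b_1|$, and $u=\operatorname{sgn}b_1$ wherever $b_1\ne0$.

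- If $H>c$, there is no switching.
- If $H=c$, then $b_1$ vanishes only at $b=\mathbf k$. *Singular arcs*, with $u=0$, may occur. Interior bang arcs last a multiple of $2\pi$.
- If $0\le H=\sin\lambda<c$, the zeros of $b_1$ are simple and the control is bang-bang.

In the last case the pivot lies on the circle $\langle p,\cdot\rangle=H$, and the free end moves outside the cap $\langle p,\cdot\rangle>H$. A switching occurs when the free end meets the circle. The pivots $P_0,\dots,P_N$ therefore form a regular polygonal line with sides $2\alpha$, running counterclockwise about $p$.

By spherical trigonometry, each side spans the longitude $2\beta$ and each interior arc lasts $v\in[\pi,2\pi)$, with $\beta$ and $v$ as in (2). The first and last arcs have durations $t_0,t_1\in[0,v]$. If $d$ is the distance from $P_0$ to $P_N$, then

$$
\cos\beta=c\sin\frac v2,\qquad \sin\frac d2=s\,\frac{|\sin N\beta|}{\sin\beta}. \tag{5}
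$$

Abnormal extremals have $v=\pi$, so Proposition 1 has the following consequence.

**Remark 2.** If a control of duration $\tau$ ends at $q$ and contains a singular arc, or a bang arc longer than $\pi$, then $T^*(q)\le\tau$.

## III. Extremal trajectories in SU(2)

We discard extremals by means of the symmetries of Remark 1. This is the standard method of Maxwell points (see, e.g., [18]). Related restrictions on the number and length of arcs were obtained in [5,8].

### A. Bang-bang extremals

For $\epsilon=\pm1$ we have $e^{vn_\epsilon/2}=e^{\beta p_\epsilon}\mathbf k$, where $p_\epsilon\sin\beta=\epsilon s\sin\frac v2\,\mathbf j-\cos\frac v2\,\mathbf k$. Since $\mathbf kp_{-\epsilon}=p_\epsilon\mathbf k$, a sequence of $L$ full arcs starting with sign $\epsilon$ generates

$$
e^{L\beta p_\epsilon}\,\mathbf k^L. \tag{6}
$$

For an extremal with $N$ switchings, expand both end arcs by

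$$
\sin\tfrac v2\;e^{tn_\pm/2}=\sin\tfrac{v-t}2+\sin\tfrac t2\;e^{vn_\pm/2}.
$$

By (6), the component of the endpoint along $-\epsilon\,\mathbf j\mathbf k^{N-1}$ is a positive multiple of

$$
G_N(t_0,t_1)=\sin\tfrac{v-t_0}2\sin\tfrac{v-t_1}2\,\sin(N-1)\beta+\sin\tfrac{t_0}2\sin\tfrac{t_1}2\,\sin(N+1)\beta. \tag{7}
$$

This component is $\pm q_2$ for odd $N$ and $\pm q_1$ for even $N$.

### B. Extremals with a singular arc

Consider a bang arc of duration $t_0$, a singular arc of duration $\theta/c$, and a bang arc of duration $t_1$. By symmetry we take the first sign positive. If the two bangs have equal signs, put $\Theta=\theta$ and $g=q$. If they have opposite signs, put $\Theta=\theta+\pi$ and $g=q\mathbf k$.

Write $n=n_+$, $n^\perp=c\mathbf i-s\mathbf k$, $\sigma=(t_0+t_1)/2$ and $\rho=(t_0-t_1)/2$. In both cases

$$
g=e^{t_0n/2}e^{\Theta\mathbf k/2}e^{t_1n/2}
=e^{\sigma n}\left(\cos\tfrac\Theta2+c\sin\tfrac\Theta2\,n\right)-s\sin\tfrac\Theta2\,e^{\rho n}n^\perp. \tag{8}
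$$

In components,

$$
\begin{aligned}
g_0&=\cos\sigma\cos\tfrac\Theta2-c\sin\sigma\sin\tfrac\Theta2,\\
g_1&=s\left(\sin\sigma\cos\tfrac\Theta2-2c\sin\tfrac{t_0}2\sin\tfrac{t_1}2\sin\tfrac\Theta2\right),\\
g_2&=-s\sin\tfrac\Theta2\sin\rho,\qquad sg_3-cg_1=s\sin\tfrac\Theta2\cos\rho .
\end{aligned}\tag{9}
$$

The distance between the two pivots satisfies $\sin\frac d2=s\sin\frac\Theta2$, so $d\le2\alpha$. We shall use the sign condition

$$
g_1\ge0\ \text{ for equal signs},\qquad g_1\le0\ \text{ for opposite signs}. \tag{10}
$$

If $t_0,t_1<2\pi$ and $\theta\le\pi$, then (10) bounds the duration by

$$
D_0=\max\{4\pi,\ 2\pi+\pi/c\}. \tag{11}
$$

Indeed, for equal signs (10) gives $\sigma\le\pi$. For opposite signs, the inequality $2c\sin\frac{t_0}2\sin\frac{t_1}2\le1-\cos\sigma$ gives $\sin\frac\sigma2\sin\frac{\sigma+\theta}2\ge0$. The duration is then at most $4\pi-2\theta+\theta/c\le D_0$.

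### C. The candidates

**Definition 2.** A control is of *type R* if it is a bang-bang extremal with $0\le H<c$, $N\ge2$, $N\beta\le\pi$ and $G_N\ge0$. It is of *type S* if it has the form of Section III B, with $t_0,t_1\in[0,2\pi]$ and $\theta\in[0,\pi]$, satisfies (10), and lasts at most $D_0$.

**Proposition 2.** *Every target has an optimal control of type R or S.*

*Proof.* Every piece of an optimal control is optimal. Replacing a piece by another with the same duration and endpoint preserves optimality.

*Singular arcs have $\theta\le\pi$.* For $0<x<\pi$, take $\Theta=\pi-x$ and $t_0=t_1=2\arctan(c^{-1}\tan\frac x2)<x/c$. By (9), this control generates $e^{(\pi+x)\mathbf k/2}$ in time less than $(\pi+x)/c$.

*Full turns.* A bang arc of duration $2\pi$ generates $-1$. It can be removed and reinserted anywhere, with either sign. If the remaining control were not constant, we could create in this way an interior bang arc shorter than $\pi$, which is impossible. So the remainder is a singular arc, or a bang arc shorter than $2\pi$. Both cases give an optimal control of type S. From now on all bang arcs are shorter than $2\pi$.

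*At most two bang arcs.* Condition (10) is immediate if $\theta t_0t_1=0$, so assume $\theta t_0t_1>0$. Equal signs with $\theta=\pi$ are excluded, because $\mathbf ke^{t_1n_+/2}=e^{t_1n_-/2}\mathbf k$ gives an equivalent control that is not extremal.

In the other cases, (10) holds strictly when the end arcs are made small. If it failed for $(t_0,t_1)$, then $g_1$ would vanish on a piece with end arcs $t_0'\in(0,t_0)$ and $t_1'\in(0,t_1)$. Replace this piece by its image under the symmetry that fixes its endpoint. The image ends with the opposite sign. The new control has both a singular arc and an interior bang arc of duration $t_0'<2\pi$, so it is not extremal.

*At least two switchings between bang arcs.* The same replacement shows that $G_N(t_0',t_1')\ne0$ for $0<t_0'<t_0$ and $0<t_1'<t_1$. Otherwise we would obtain an optimal control with unequal interior arcs $t_0'$ and $v$.

Suppose that $N\beta>\pi$. Passing to a piece, we may assume that $N$ is the least such integer, and then $N\ge3$. Delete the first arc. By (7), $G_{N-1}(t_0',t_1')$ is positive for $t_0'$ near $0$ and negative for $t_0'$ near $v$, a contradiction.

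Thus $N\beta\le\pi$. Then $G_N>0$ near $(0,0)$, and therefore $G_N(t_0,t_1)\ge0$. ∎

## IV. Comparison of extremals and optimal times

Fix a target $q$. We call the rod of $1$ *initial* and the rod of $q$ *final*. Their chords meet exactly when $q$ or $q\mathbf k$ commutes with some $c\mathbf k+su\mathbf i$, $|u|\le1$. These targets form the set

$$
\mathcal X=\{q_1=0,\ c|q_2|\le s|q_0|\}\ \cup\ \{q_2=0,\ c|q_1|\le s|q_3|\}. \tag{12}
$$

Whenever $q_1q_2=0$, either $q$ or $q\mathbf k$ is a rotation about an axis orthogonal to $\mathbf i$. The four ends of the rods are then coplanar.

Throughout this section $q\notin\mathcal X$. If $\pi/(2\alpha)$ is an integer, we also assume that no two of the four ends are antipodal.

### A. The curve of costates

Let $h_0$ and $h_1$ be the support functions of the two chords. The costate of any extremal ending at $q$ lies on

$$
\Gamma=\{p\in S^2:\ h_0(p)=h_1(p)\},
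$$

and $H$ is the common value. Choose a unit vector $\zeta$ that strictly separates the chords, with larger values on the final one. Then $h_1-h_0$ increases strictly in the direction $\zeta$. Hence $\Gamma$ is a closed curve meeting each meridian from $-\zeta$ to $\zeta$ once. We orient it counterclockwise about $\zeta$.

The curve consists of *edges*. On each edge the supporting plane touches a fixed initial end $P$ and a fixed final end $Q$. We denote the other two ends by $P'$ and $Q'$.

If the four ends are not coplanar, there are four edges, each shorter than $\pi$. The vertices of $\Gamma$ are the outer normals to the faces of the tetrahedron. At these vertices the *exchanges* $P\to P'$ and $Q\to Q'$ alternate.

If the ends are coplanar, there are two edges of length $\pi$. Both exchanges occur at each vertex, and we perform them in the order just written.

Consider an edge on which $P$ and $Q$ are at distance $d<\pi$. We call the geodesic $PQ$ its *base*. In suitable coordinates,

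$$
P,Q=(\cos\tfrac d2,\mp\sin\tfrac d2,0),\qquad p=(\sin\vartheta,0,\cos\vartheta),\qquad H=\sin\vartheta\cos\tfrac d2,
$$

and $\vartheta$ increases along $\Gamma$. The cap advances across the part of its boundary that runs counterclockwise from $P$ to $Q$. The next end to touch the cap therefore appears on this part.

Let $\Delta\in(0,2\pi)$ be the longitude spanned by that part of the circle, and let $\chi$ be its angle with the base. With $H=\sin\lambda$,

$$
\sin\frac\Delta2=\frac{\sin(d/2)}{\cos\lambda},\qquad \tan\chi=\sin\frac d2\tan\vartheta. \tag{13}
$$

Where $H\ge0$ we take $\vartheta,\chi\in[0,\pi]$.

If $d=\pi$, then $H=0$ on the edge and $H\ge0$ on all of $\Gamma$. In that case we choose as base a fixed half great circle lying in all the closed caps of the edge.

For $|H|\le c$, define $\beta$ and $v$ by (2), also for negative $\lambda$, and put

$$
\nu=\frac{\Delta}{2\beta}.
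$$

Let $t_0\in[0,v]$ be the angle through which the initial rod must turn about $P$ to reach the point of the circle lying $2\beta$ ahead of $P$. Let $t_1\in[0,v]$ be the angle at $Q$ from the point lying $2\beta$ behind $Q$ to the final rod. When $0\le H<c$ and $\nu=N$ is an integer, these data define an extremal with $N$ switchings. It carries the initial rod onto the final one, possibly with the ends interchanged.

The angles between the rods and the base are

$$
A=t_0+\chi-\tfrac{v-\pi}2,\qquad B=t_1+\chi-\tfrac{v-\pi}2. \tag{14}
$$

They are constant modulo $2\pi$ on the edge. The projections of $P'-P$ and $Q'-Q$ along the line $PQ$ are $2s\,w(A)$ and $2s\,w(B)$, where

$$
w(A)=\left(c\sin\tfrac d2\cos A-s\cos\tfrac d2,\ 0,\ -c\sin A\right). \tag{15}
$$

The edge is determined by $\langle p,w(A)\rangle\le0$ and $\langle p,w(B)\rangle\le0$.

If $d\le2\alpha$, the edge contains the whole interval of $\vartheta$ on which $H\ge c$, since those caps are too small to contain a free end. We call this interval a *gap*. At its two ends $\chi=\pi/2\mp A_0$, where $\cos A_0=\tan\frac d2/\tan\alpha$.

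For $d<2\alpha$ the origin lies outside the ellipse (15), and the part of the ellipse visible from the origin is $\cos A>\cos A_0$. The same inequality is equivalent to $\langle P-Q,P'-Q\rangle<0$. It therefore says that the triangle $PP'Q$ is obtuse at $Q$.

We call a vertex *obtuse* if its face has an obtuse angle opposite the chord, and *ordinary* otherwise. In the coplanar case all vertices are ordinary, because the chords do not meet. The two kinds of exchange act as follows.

- At an ordinary exchange, $\Delta$ drops by $2\beta$ and the corresponding $t_i$ jumps from $0$ to $v$.
- At an obtuse exchange, $\Delta$ drops by $2\pi-2\beta$ and $t_i$ jumps from $v$ to $0$. Both adjacent edges have $d<2\alpha$.

**Definition 3.** The *shadow* of an obtuse vertex is the part of $\Gamma$ around it that lies between the gaps of the two adjacent edges. A *break* is a component of $\{H<0\}$ that is not contained in a shadow. A point of $\Gamma$ is *good* if $0\le H<c$ and it lies in no shadow.

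A *good extremal* is one that ends at $q$, has a good costate with $\nu=N$, and has either $N\ge2$ or $H=0$. Empty end arcs are deleted, so at a vertex it is described by the outgoing edge.

**Lemma 1.** *There is at most one break. If there is one, every good point with $H=0$ is one of its ends.*

*Proof.* If the rods are disjoint, choose $\zeta$ negative on the initial rod and positive on the final one. Along lines parallel to $\zeta$, $h_0$ decreases and $h_1$ increases. So $\{p\in\Gamma:H<0\}$ and the convex cone $\{h_0<0,\ h_1<0\}$ project to the same set of directions in $\zeta^\perp$. This set is connected.

If the rods meet at a point $W$, the four ends are not coplanar. The ray through $W$ meets one chord before the other. Only the two faces containing the nearer chord can have $H<0$, and each component of $\{H<0\}$ contains a vertex.

The point $W$ is closer to the midpoint of the rod of the nearer chord than to the midpoint of the other rod. Hence one end of the other rod is at distance less than $\alpha$ from the first midpoint. The corresponding face is obtuse, which leaves at most one break.

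Finally, if a break exists, the four ends lie in an open hemisphere. At a zero interior to an edge, $H$ changes sign. At an ordinary vertex with $H=0$ and $H>0$ on both sides, $\Delta$ would pass from above $\pi$ to below $\pi$. The touching ends would then divide a great circle into arcs shorter than $\pi$, which is impossible in an open hemisphere. ∎

**Lemma 2.** *A control of type R ending at $q$ has a good costate. So does an abnormal extremal with one switching that ends at $q$.*

*Proof.* In the second case $d=2\alpha$, so the edge meets no shadow.

In the first case $N\beta<\pi$, because $P\ne Q$, and so $\nu=N\ge2$. We may assume $d<2\alpha$. By (13), $\nu\le1$ before the gap, so $p$ lies after the gap. We must show that the edge ends at an ordinary vertex.

Let an end arc $t$ vary over $[0,v]$. Let $\psi(t)$ be the angle between the corresponding vector (15) and the line $\langle p,\cdot\rangle=0$. The function $\psi$ rises from zero on the hidden part of the ellipse, and falls back to zero on the visible part. Let $\iota(t)$ be the other parameter with the same value of $\psi$.

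By (5), $\sin(N+1)\beta<0<\sin(N-1)\beta$. Thus $G_N=0$ is the graph of a decreasing involution of $[0,v]$. On this graph $q_1q_2=0$, so the four ends are coplanar and the two values of $\psi$ agree. The involution is therefore $\iota$, and $G_N\ge0$ means $t_1\le\iota(t_0)$.

The edge ends when the line reaches the vector with the smaller $\psi$. Suppose that this vertex is obtuse, say because of the initial rod. Then $t_0$ is on the falling branch and $\psi(t_0)<\psi(t_1)$. This gives $t_1>\iota(t_0)$, a contradiction. ∎

### B. Ordering the extremals

Follow $\Gamma$ without crossing a break, and let $k$ count the exchanges. Redefine $\nu=1$ on gaps and shadows.

**Lemma 3.** *The integer $\lceil\nu\rceil+k$ is nondecreasing. It increases immediately after the costate of a good extremal with $N\ge2$.*

*Proof.* On an edge, where $0<H<c$, the number $x=\Delta/2$ increases, and $\sin\beta=s\sin x/\sin\frac d2$.

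For $x\ge\pi/2$, $\beta$ decreases, so $\nu=x/\beta$ increases strictly. For $x<\pi/2$ and $d>2\alpha$, we have $\beta<x$ and

$$
\frac{d\log\nu}{dx}=\frac1x-\frac{\tan\beta}{\beta\tan x}>0 .
$$

For $d\le2\alpha$, we have $0<\nu\le1$ before the gap and $1\le\nu<2$ at its exit. At an ordinary exchange outside the gaps, $\nu+k$ is continuous. ∎

For an extremal with a good costate, the Gauss–Bonnet theorem gives the area of the polygon $P_0\dots P_N$ as

$$
\mathcal A=2\chi-N(v-\pi)\in[0,2\pi].
$$

By (14), the duration of the extremal is

$$
\tau=(N-1)\pi+A+B-\mathcal A. \tag{16}
$$

**Proposition 3.** *Let $p$ and $p'$ be good points at which $\nu$ takes integer values $N$ and $N'$. Suppose that $p'$ is reached from $p$ through $k$ exchanges, without crossing a break. Then the corresponding extremals satisfy*

$$
\tau'-\tau=\pi(N'-N+k)-\sum f-\mathcal A'+\mathcal A, \tag{17}
$$

*where $f$ runs over the oriented areas of the spherical triangles of the exchanges. If the first extremal ends at $q$, the second ends at $q\,\mathbf k^{N'-N+k}$.*

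*Proof.* At an exchange, the circular arc from $P$ to $Q$ splits into the new arc and an arc over a rod. The latter makes with the rod the angle $\chi''=(v-\pi)/2$ at an ordinary vertex, and $\chi''=(3\pi-v)/2$ at an obtuse one. Gauss–Bonnet, applied to the three circular segments, gives

$$
2\chi=2\chi_{\rm new}+2\chi''+f.
$$

In a shadow we continue $\chi$ from the gaps. If its vertex has $H<0$, the same identity follows from the complementary cap, where the angles are $2\pi-\chi$, $-\chi_{\rm new}$ and $2\pi-\chi''$, and $f<0$.

By (14), $A+B$ therefore changes by $\pi-f$ at an ordinary exchange and by $-3\pi-f$ at an obtuse one.

At the entrance of a gap, (14) places $A$ in $[-A_0,2\pi-A_0]$. At the exit it places $A$ in $[A_0,2\pi+A_0]$. Thus $A$ gains $2\pi$ exactly when $\cos A>\cos A_0$, and likewise for $B$. In the borderline case of a right-angled face, the ordinary convention for $t_i$ keeps the angle in $[A_0,2\pi-A_0]$.

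Each obtuse vertex thus contributes an additional $2\pi$ at each of its two gaps. The total change of $A+B$ is $k\pi-\sum f$, and (16) gives (17).

For the endpoints we use the holonomy of the Hopf map $q\mapsto q\mathbf k\bar q$, as in Montgomery's phase formula [19]. A loop of oriented area $S$ has holonomy $e^{S\mathbf k/2}$.

A bang arc factors as $e^{\pm\alpha\mathbf j/2}e^{t\mathbf k/2}e^{\mp\alpha\mathbf j/2}$. The outer factors are horizontal lifts of half rods, and the middle one moves along a fibre. So the endpoint is $he^{\tau\mathbf k/2}$, where $h$ is the end of the horizontal lift of the path that joins the midpoints of the two rods through $P_0,\dots,P_N$.

The paths of our two extremals enclose the area $S=\mathcal A'-\mathcal A+\sum f$. By (17), the endpoints differ by the factor $e^{(\tau'-\tau+S)\mathbf k/2}=\mathbf k^{N'-N+k}$. ∎

**Theorem 2.** *If $\Gamma$ has no break, there is at most one good extremal. If it has a break, order the good extremals along the complementary arc. Then $N+k$ increases by positive multiples of $4$, and both the duration and the number of switchings increase strictly.*

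*Proof.* For two distinct good extremals, Lemma 3 gives $N'-N+k>0$. If $N=N'=1$, this holds because they lie on different edges. By Proposition 3, this number is a multiple of $4$.

Without a break, we may also continue from $p'$ back to $p$. Then $N-N'+4-k$ is another positive multiple of $4$. The two numbers add up to $4$, a contradiction.

With a break, the four ends lie in an open hemisphere. The triangles with $f>0$ are radial projections of faces with $H>0$. They do not overlap, so $\sum f<2\pi$. Since $\mathcal A'\le2\pi$, equation (17) gives $\tau'>\tau$. The break, together with its terminal end, contains a vertex. Hence $k\le3$ and $N'>N$. ∎

In particular, among the controls of type R ending at $q$, only the one with the fewest switchings can be optimal. The time $T(q)$ is found by comparing it with the controls of type S, which (8) gives in closed form.

## V. Worst-case operators and times

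### A. The case $\gamma>\sqrt3\,|\omega_0|$

Here $\beta\ge\alpha>\pi/3$, so a control of type R has $N=2$. By (5), the condition $G_2\ge0$ becomes

$$
\sin\frac{t_0+t_1-v}2\le4c^2\sin\frac v2\sin\frac{t_0}2\sin\frac{t_1}2<\sin\frac v2 .
$$

Thus $t_0+t_1<2\pi$, and the duration is less than $4\pi$. Proposition 2 gives $D\le D_0=2\pi+\pi/c$.

Now take $q=-\mathbf k$, which interchanges the ends of the rod. A control of type R would have $d=2\alpha$, and (5) would give $\beta=\pi/3$, which is excluded.

For a control of type S, the distance between the pivots forces $\theta=\pi$. Moving the factor $\mathbf k$ to the right, we obtain two bang arcs, of durations $t_0$ and $t_1$, that generate $-1$. Their speed on $S^3$ is $1/2$, so $t_0+t_1\ge2\pi$. Hence

$$
D=T(-\mathbf k)=2\pi+\pi/c .
$$

### B. Properties of the times $T_m$

Let $a_L=2\arcsin(c^{-1}\cos\frac\pi L)$, so that $v=2\pi-a_L$ when $\beta=\pi/L$. Put

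$$
D_1=6\pi-4a_3,\qquad D_2=7\pi-4a_4 .
$$

The number $D_1$ is the first entry of the maximum in Theorem 1.

**Lemma 4.** *Let $\alpha<\pi/4$.*

*(a) Let $m\ge1$, $\lambda>0$ and $\kappa\in\{0,1\}$. If $m\alpha+(m+2)\beta+\kappa\delta=\pi$, then $m+1\le M$ and $(m+2)v+2\kappa\eta\le T_{m+1}$.*

*(b) $D_2\le T_2$.*

*(c) The maximum of $T_2,\dots,T_M$ is attained at some $m\ge M-1$ with $\lambda_m\le2\alpha$.*

*(d) If $\alpha<\pi/6$ and $\lambda_1\le2\alpha$, then $T_1<T_2$.*

*Proof.* Differentiating (2) gives $\sin\lambda\,dv=2\,d\beta$ and $\sin\lambda\,d\eta=d\delta$. Hence

$$
T_m=(m+1)\pi+2\int_0^{\lambda_m}\frac{dF_m}{\sin\lambda}. \tag{18}
$$

The integrand is decreasing. So every measure $\mu$ with $0\le\mu\le dF_m$ and total mass $\pi-2m\alpha$ satisfies

$$
(m+1)\pi+2\int\frac{d\mu}{\sin\lambda}\le T_m .
$$

For (a), apply this with index $m+1$ to the measure equal to $(m+2)\,d\beta$ below $\lambda$ and to $-\kappa\,d\delta$ above $\lambda$. Its mass is $\pi-2(m+1)\alpha$, which is therefore positive.

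For (b), apply it with index $2$ to $4\,d\beta$, restricted to $\beta\le\pi/4$.

For (c), part (a) shows that $\lambda_m>2\alpha$ implies $T_m\le T_{m+1}$. It remains to check that $\lambda_m>2\alpha$ when $2\le m\le M-2$. In that range $\alpha<\pi/8$.

The function $\beta(2\alpha)=\arcsin(\frac12\tan2\alpha\sec\alpha)$ has nonnegative Taylor coefficients in $\alpha$. So $(\beta(2\alpha)-\alpha)/\alpha^2$ is increasing, and its value at $\pi/8$ is less than $4/\pi$. Therefore

$$
F_m(2\alpha)<(2m+2)\alpha+\frac{4(m+2)\alpha^2}{\pi}<(2m+4)\alpha<\pi .
$$

For (d), the relation $dE_1=2\,dF_1/\sin\lambda$ gives

$$
T_1\le E_1(\lambda_2)+\frac{2(\pi-F_1(\lambda_2))}{\sin\lambda_2}
=T_2-\left[v-\frac{2(\alpha+\beta)}{\sin\lambda}\right]_{\lambda=\lambda_2}.
$$

If $\alpha\le27^\circ$, then $\beta(2\alpha)<51^\circ$ and $F_1(2\alpha)<\pi$, contrary to the hypothesis. So $27^\circ<\alpha<30^\circ$.

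At $\lambda=39^\circ$ we then have $\beta<40.1^\circ$, $\delta>40.8^\circ$ and $v>228^\circ$. These bounds give $F_2<\pi$, so that $\lambda_2>39^\circ$. They also give $v\sin\lambda>143^\circ>2(\alpha+\beta)$. Since $v\sin\lambda-2\beta$ has derivative $v\cos\lambda>0$, the bracket is positive. ∎

### C. The upper bound for $\gamma\le\sqrt3\,|\omega_0|$

Let $\hat D$ be the right-hand side in Theorem 1. In this regime $\hat D\ge D_0=4\pi$, since $a_3<\pi/2$ when $\alpha<\pi/4$. We first treat the targets excluded from Section IV.

**Lemma 5.** *If $\alpha<\pi/3$ and $q\in\mathcal X$, then $T^*(q)\le\hat D$.*

*Proof.* For $0\le a<\pi$, put

$$
\mu(a)=\arctan\left(\cos2\alpha\tan\tfrac a2\right),\qquad r=\sin2\alpha\sin\tfrac a2 .
$$

Three arcs with signs $+,-,+$ and durations $\sigma+\rho$, $2\pi-a$, $\sigma-\rho$ generate

$$
\sqrt{1-r^2}\;e^{(\sigma+\pi-\mu)n}-r\,e^{\rho n}n^\perp. \tag{19}
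$$

Remark 2 applies to every such control. For $\alpha\ge\pi/4$ we have $\mu\le0$. For $\alpha<\pi/4$, the function $\mu$ is increasing and convex, with $\mu(a_3)=\pi/2-a_3$ and $\mu(a_4)=(\pi-a_4)/2$.

*(i) The target is generated by one bang arc of duration $\tau\le\pi$.* With $\rho=0$ and $\sigma=\pi+2\mu$, expression (19) equals $e^{an_-/2}$. This identity also appears, up to a phase, in [8]. Substituting it, or its image under $u\to-u$, for a part $a$ of the arc gives

$$
T^*(q)\le4\pi+\tau-2a+4\mu(a).
$$

For $\alpha\ge\pi/4$, the choice $a=\tau/2$ gives at most $4\pi$. For $\alpha<\pi/4$, choose $a=\min(\tau,a_4)$. By convexity this gives at most $\max(4\pi,D_2)$, and Lemma 4 applies.

*(ii) The target has $q_1=0$ and $sq_0+c|q_2|\ge s$.* Then $q_0>0$, and we can write

$$
q=\sqrt{1-r^2}\,e^{\phi n}-re^{\rho n}n^\perp,\qquad |\phi|<\tfrac\pi2,\quad|\rho|\le\pi,
$$

where $r\cos\rho=sq_3$, $r\sin\rho=-q_2$ and $\sqrt{1-r^2}\sin\phi=cq_3$.

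Put $e_\pm=sq_0\pm c|q_2|$, so that $e_+\ge s$ and $e_-\ge0$. Then

$$
r^2=s^2-e_+e_-\le s(e_+-e_-)=|q_2|\sin2\alpha .
$$

In particular $r\le s$, so $r=\sin2\alpha\sin\frac a2$ for some $a\le a_3$. The inequality also gives $|\sin\rho|\ge\sin\frac a2$. It follows that $|\rho|\le\pi-a/2$ and

$$
\sqrt{1-r^2}\,|\sin\phi|\le c^2\sin a=\sqrt{1-r^2}\,\sin\left(\tfrac a2+\mu\right).
$$

Thus $|\phi|\le a/2+\mu$.

Choose $\sigma=\pi+\mu+\phi$, which is at least $|\rho|$. By (19), we reach $q$ in time $2\sigma+2\pi-a\le4\pi+4\mu(a)$. This is at most $4\pi$ for $\alpha\ge\pi/4$, and at most $D_1$ for $\alpha<\pi/4$.

*(iii) The remaining targets.* We show that they are reached by controls of type S. That family is compact, so we may assume that the inequality in (12) is strict and that $(q_1,q_2)\ne(0,0)$. By Remark 1, we may take $q_1\ge0\ge q_2$. There are four cases.

| Target | Signs of the bangs | Properties of $g$ |
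|---|---|---|
| $q_2=0,\ q_3>0$ | equal | $g_2=0,\quad g_1>0,\quad 0<sg_3-cg_1<s$ |
| $q_1=0,\ q_0>0$ | opposite | $g_2=0,\quad g_1<0,\quad 0<sg_3-cg_1<s$ |
| $q_1=0,\ q_0<0$ | equal | $g_1=0,\quad g_0<0,\quad 0<g_2^2+s^2g_3^2<s^2$ |
| $q_2=0,\ q_3<0$ | opposite | $g_1=0,\quad g_0>0,\quad 0<g_2^2+s^2g_3^2<s^2$ |

In the first two rows, (8) can be solved with $0<\theta<\pi$ and $t_0=t_1\in[0,2\pi)$.

In the last two rows, it can be solved up to an overall sign with $0<\theta<\pi$ and $t_0,t_1\in[0,2\pi)$. Neither $t_i$ vanishes, because $g_1=0\ne g_2$. With $x_i=\cot(t_i/2)$, equations (9) and $g_1=0$ give

$$
g_0=-\sin\tfrac{t_0}2\sin\tfrac{t_1}2\cos\tfrac\Theta2\left(1+\tfrac12(x_0^2+x_1^2)\right).
$$

So the overall sign is the required one. Condition (10) holds in all four rows.

Remark 2 now gives $T^*(q)\le D_0$, unless the control consists of one or two bang arcs of duration at most $\pi$. One arc is case (i). For two opposite arcs, (9) and (12) force $t_0=t_1$ and $sq_0+c|q_2|=s$, which is case (ii). ∎

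**Proposition 4.** *For $\alpha\le\pi/3$ we have $D\le\hat D$.*

*Proof.* Reachability within a given time passes to limits in $\alpha$, and $\hat D$ is continuous from the right. By Section V A, it is therefore enough to treat $\alpha<\pi/3$ with $\alpha/\pi$ irrational. Suppose that $D>\hat D$.

*Step 1: a balance condition.* For $t<D$, let $x_t\in S^3$ maximize the distance from $\mathcal R_{\le t}$. This distance $r_t$ is positive and tends to zero as $t\to D$.

For each nearest point $y\in\mathcal R_{\le t}$, write $x_t=e^{r_tp}y$. The convex hull of these unit vectors $p$ contains $0$, since otherwise a small displacement of $x_t$ would increase the distance. By Carathéodory's theorem, four of them suffice.

Pass to a subsequence along which $x_t\to q$. Then $T^*(q)=D$, so $q\notin\mathcal X$ by Lemma 5.

For each $y$, choose an optimal control of type R or S. It maximizes the scalar product of the endpoint with $x_t$ among all controls of duration at most $t$. By the maximum principle with terminal cost, it is extremal with costate $p$. It has $H\ge0$, because it can be stopped earlier. If its duration is less than $t$, it can also be prolonged, and then $H=0$.

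Take limits along a further subsequence. The limits are still of type R or S, because a limit with $v=2\pi$ would end in $\mathcal X$. We obtain extremals ending at $q$, each abnormal or of duration $D$, whose costates have $0$ in their convex hull. None lasts longer than $D$.

The optimal controls for the points $x_t$ themselves give a limit of duration exactly $D$. Limits of duration $D>D_0$ are of type R. The abnormal limits have at least one switching, since $q\notin\mathcal X$. By Lemma 2, all these extremals are good.

*Step 2: only two costates occur.* There are at least two distinct costates, so by Theorem 2 there is a break. Exactly one good extremal has duration $D$.

By Lemma 1, an abnormal costate is the first or the last point of the complementary arc. An extremal at the last point would last at least $D$, and so would be the one of duration $D$. Hence the costates are the first point $p_0$ and its opposite $-p_0$. The extremal at $p_0$ is abnormal, with $m\ge1$ switchings and $2m\alpha<\pi$. The extremal at $-p_0$ has duration $D$, and we let $N$ be its number of switchings.

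If $H(-p_0)=0$, both polygonal lines and both rods would lie on one great circle. A positive multiple of $2\alpha$ would then be a multiple of $2\pi$, which we have excluded. So $H(-p_0)=\sin\lambda>0$. The end pivots of the second extremal are therefore the free ends of the first, and $k=2$.

By Theorem 2, $N+2=m+4\ell$ with $\ell\ge1$. Between the two costates $k\le2$, so $\nu+k$ can jump only at values at most $4$. If $\ell\ge2$, it takes the value $m+4$ at an intermediate good point with $H>0$. Proposition 3 and Theorem 2 then give an extremal ending at $q$, with $v>\pi$ and duration less than $D$. This contradicts Remark 2. Thus $N=m+2$.

*Step 3: evaluating $D$.* Use $p_0$ as the north pole. The abnormal pivots run along the equator from longitude $0$ to $2m\alpha$. Each free end has latitude $-\lambda$ and differs in longitude from its pivot by $\pm\delta$. At that end the rod makes the angle $\eta$ with the meridian.

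The second extremal joins the free ends in the direction of decreasing longitude. Therefore

$$
m\alpha+(m+2)\beta+\kappa\delta\in\pi\mathbb Z,\qquad D=(m+2)v+2\kappa\eta. \tag{20}
$$

Here $\kappa=-1$ if both rods point inwards, $\kappa=1$ if both point outwards, and $\kappa=0$ otherwise. Recall that $(m+2)\beta<\pi$.

If $m=1$ and $\pi/6<\alpha<\pi/3$, then

$$
|\cos\delta|=\frac{|\cos2\alpha|\sin\beta}{s}\le\sqrt3\,|\cot2\alpha|\,c<c,
$$

so $\alpha<\delta<\pi-\alpha$. This excludes $\kappa=-1$.

If $\alpha>\pi/4$, then necessarily $m=1$ and $\pi<\alpha+3\beta<\pi+\alpha$. This also excludes $\kappa=0$ and $\kappa=1$, and we have a contradiction.

If $\alpha<\pi/4$, then $\delta<2\alpha$, and the first expression in (20) lies in $(0,2\pi)$. It therefore equals $\pi$. There are three possibilities:

- For $\kappa=0$ or $1$, Lemma 4(a) gives $D\le T_{m+1}$.
- For $\kappa=-1$ and $m\ge2$, we have $D=T_m$.
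- For $\kappa=-1$ and $m=1$, we have $\alpha<\pi/6$, and Lemma 4(d) gives $D<T_2$.

By Lemma 4(c), each of these contradicts $D>\hat D$. ∎

### D. The lower bound for $\gamma\le\sqrt3\,|\omega_0|$

*Targets near the identity give $D\ge4\pi$.* Near $q=1$, the coordinate $q_3$ increases along every trajectory. The optimal times for $e^{-\varepsilon\mathbf k}$ therefore stay bounded away from zero as $\varepsilon\downarrow0$. A subsequence of optimal controls converges to a loop of positive duration.

If the loop is of type S, the distance between its pivots forces $\theta=0$. Its duration is then a multiple of $4\pi$. The same holds for a limit of type R with $v=2\pi$.

For a loop of type R, the vector $b$ returns to its initial value, so the duration is a multiple of $2v$. The duration $2v$ is impossible, because by (6) the endpoint would be $-e^{2\beta p}\ne1$. So the duration is at least $4v\ge4\pi$.

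*For $\alpha<\pi/4$ we have $D\ge D_1$.* Take $q=e^{-\psi n_-/2}\mathbf k$ with $a_3<\psi<\pi$. The two rods share the end $W=n_-$. Their other ends, $P$ and $Q$, are at distance greater than $2\alpha$.

No candidate has end pivots $P$ and $Q$. Type S is excluded by the distance. Type R would need an odd $N\ge3$. However, $P,W,Q$ is a regular polygonal line with $v=2\pi-\psi$ and $\nu=2$, and for larger $\vartheta$ the point $W$ is inside the cap. Since $\nu$ increases with $\vartheta$, as in the proof of Lemma 3, this forces $N\le2$.

For any other pair of end pivots, a control of type S has $\theta=\pi$. Moving $\mathbf k$ to the right gives two bang arcs that generate $e^{-\psi n_-/2}$. Hence $t_0+t_1\equiv-\psi\pmod{4\pi}$, and the duration exceeds $5\pi-\psi$.

A control of type R has $d=0$ or $d=2\alpha$. By (5), after adding an empty end arc if necessary, its pivots form a closed regular polygon through $W$. The number $L$ of sides is odd, and $\beta=\pi/L$.

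By (6), the endpoint is $-e^{xn_-/2}\mathbf k^L$, where $x=t_0+t_1-v>-2\pi$. Thus $x\ge-\psi$, and the duration $Lv+x$ is at least $Lv-\psi$. For $L=3$ we have $Lv=6\pi-3a_3<5\pi$, while for $L\ge5$ we have $Lv\ge5\pi$. In every case

$$
T(q)\ge6\pi-3a_3-\psi .
$$

Letting $\psi\downarrow a_3$ gives $D\ge D_1$.

*For $\alpha<\pi/4$, $2\le m\le M$ and $\lambda_m\le2\alpha$, we have $D\ge T_m$.* Let $q$ be the endpoint of an abnormal extremal $\xi$ with $m$ switchings, costate $p_0$ and end arcs

$$
t_0=t_1=\arcsin\frac{\sin\lambda_m}{\sin2\alpha}\le\frac\pi2. \tag{21}
$$

The free ends have latitude $-\lambda_m$ and longitudes $\delta$ and $2m\alpha-\delta$. Since $\delta<2\alpha$, the rods are disjoint. Their ends are coplanar and lie in an open hemisphere. So $\Gamma$ has a break and no shadows, and $p_0$ is the first point after the break.

At $-p_0$ we have $k=2$ and, by the definition of $\lambda_m$,

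$$
\Delta=2\pi-2m\alpha+2\delta=2(m+2)\beta .
$$

By Proposition 3, the extremal at $-p_0$ ends at $q$. Its duration is $T_m$. By Theorem 2, every good extremal other than $\xi$ lasts at least $T_m$.

No control of type S ends at $q$. Indeed, the two free ends of $\xi$ are the only pair that could have $d\le2\alpha$. For $m\ge3$, a gap on their edge would have $\lceil\nu\rceil+k=3\le m$, contrary to Lemma 3. For $m=2$, the bangs would have equal signs and $q_2=0$. Equations (9) and (10) would then give $q\in\mathcal X$.

Now consider the targets $e^{\varepsilon p_0}q$ as $\varepsilon\downarrow0$. The end pivots used by $\xi$ are moved to a distance greater than $2m\alpha$, so $m$ sides cannot join them. The optimal controls of type R or S therefore cannot converge to $\xi$. Here (21) rules out an additional vanishing end arc. Any limit is thus another good extremal, and $T^*(q)\ge T_m$.

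Together with Lemma 4(c) and Proposition 4, these bounds complete the proof of Theorem 1. ∎

## VI. Examples

### A. The case $\gamma=|\omega_0|/\sqrt3$

Here $\alpha=\pi/6$ and $M=2$. From (2), $\delta=\pi/2-\beta$ and $\eta=\pi-v/2$. The equation $F_2=\pi$ gives $\beta=7\pi/30$, and hence

$$
\Omega\,t_{max}=T_2=3\pi+10\arccos\left(\frac2{\sqrt3}\cos\frac{7\pi}{30}\right)\approx4.72\,\pi .
$$

This exceeds $D_1\approx4.43\,\pi$. With two controls and the same bound, $\Omega\,t_{max}=2\sqrt3\,\pi$ [1].

### B. Weak control

Write $\pi/(2\alpha)=M+\varphi$, with $0<\varphi\le1$. For $\lambda\le2\alpha$ we have $\beta=\alpha+O(\alpha^3)$ and $v=\pi+O(\alpha^2)$. The equation $F_M=\pi$ gives $\delta=2\alpha(1-\varphi)+O(\alpha^2)$, and so

$$
\sin\eta=\frac{\sin\delta}{\sin2\alpha}=1-\varphi+O(\alpha).
$$

The time $T_{M-1}$ can exceed $T_M\ge(M+1)\pi$ only if $\lambda_{M-1}\le2\alpha$, and then only by $O(\alpha)$. Therefore, as $\gamma/|\omega_0|\to0$,

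$$
t_{max}=\frac{\pi^2}{2\gamma}+\frac{\pi(1-\varphi)+2\arccos(1-\varphi)+O(\sqrt\alpha)}{|\omega_0|}. \tag{22}
$$

The leading term is $\pi/2$ times its value for two controls. The next term oscillates with the ratio $|\omega_0|/\gamma$, whereas for two controls it tends to $\pi/|\omega_0|$.

## VII. Conclusions

We have determined the diameter of a qubit with one bounded transverse control, for every relative strength of the control and the drift. Table I places the result next to those of [1].

**Table I.** Diameter of the system.

| Controls | Regime | $t_{max}$ |
|---|---|---|
| Three [1] | $\gamma<\lvert\omega_0\rvert$ | $\pi/\gamma+\pi/\lvert\omega_0\rvert$ |
| | $\gamma\ge\lvert\omega_0\rvert$ | $2\pi/\gamma$ |
| Two [1] | $\gamma\le\lvert\omega_0\rvert/\sqrt3$ | $\pi(1+\Omega/\gamma)/\lvert\omega_0\rvert$ |
| | $\lvert\omega_0\rvert/\sqrt3<\gamma<\lvert\omega_0\rvert$ | $4\pi\lvert\omega_0\rvert/\Omega^2$ |
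| | $\gamma\ge\lvert\omega_0\rvert$ | $2\pi/\gamma$ |
| One (Theorem 1) | $\gamma<\lvert\omega_0\rvert$ | $\max\{D_1,T_{\max(2,M-1)},T_M\}/\Omega$ |
| | $\lvert\omega_0\rvert\le\gamma\le\sqrt3\lvert\omega_0\rvert$ | $4\pi/\Omega$ |
| | $\gamma\ge\sqrt3\lvert\omega_0\rvert$ | $\pi/\lvert\omega_0\rvert+2\pi/\Omega$ |

The proof also locates worst-case targets. For strong control and $\omega_0>0$, the diameter is attained at $i\sigma_z$, and it tends to the value $\pi/\omega_0$ for unbounded controls [12]. In the intermediate regime it is approached near the identity. For weak control it is approached near $e^{-a_3n_-/2}\mathbf k$, or near the endpoint of the abnormal extremal (21). The latter situation corresponds to the tangency between the front line and the critical trajectory found in [1].

The curve $q\mathbf i\bar q$ has speed $c$ and geodesic curvature $u\tan\alpha$. So $cD$ is also the sharp bound on the length needed to join two unit tangent vectors of the unit sphere, in a prescribed regular homotopy class, by a curve whose geodesic curvature is at most $\tan\alpha$ in absolute value.

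Theorem 1 gives an upper bound for the diameter on $SO(3)$, where $X$ and $-X$ are identified. The exact value on $SO(3)$, and the case of a drift not orthogonal to the control, are not determined here.
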